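\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dd}{\mathbf{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{goal}[theorem]{Goal}
\newtheorem{remark}[theorem]{Remark}

\title{Inverting $g$ on the $E_2$ page of the 2-primary Adams spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The class $g\in\Ext_A^{4,24}(\F_2,\F_2)$ is not nilpotent, and multiplication by it organizes much of the Adams $E_2$ page for the sphere. We compute $g^{-1}\Ext_A(\F_2,\F_2)$ completely, as a bigraded ring and with an explicit basis. It is the localized cohomology of the Hopf algebra $\F_2[\xi_2]/\xi_2^4$ with coefficients in a polynomial ring. Its nilradical is prime, is not nilpotent, and is annihilated by $d_0$. We also determine the Adams $E_2$ page of the complexes $A_1$ above a line of slope $\frac16$. The main tool is a localized Adams spectral sequence in $\mathrm{Stable}(A)$, following Belmont's work at the prime 3.
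\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mod 2 Adams spectral sequence
$$E_2^{s,t}=\Ext_A^{s,t}(\F_2,H_*X)\implies \pi_{t-s}X^\wedge_2$$
starts from a purely algebraic object, but for the sphere no closed description of that object is in sight. One can reach an infinite part of it by inverting a non-nilpotent class. Inverting $h_0$ leaves only $\F_2[h_0^{\pm1}]$, by Adams' vanishing theorem \cite{Ada}. In this paper we invert the class $g\in\Ext_A^{4,24}(\F_2,\F_2)$ that detects $\bar\kappa\in\pi_{20}S$. Since $\bar\kappa$ is nilpotent, this localization has no counterpart in classical homotopy. It does have a motivic one, namely Andrews' $w_1$-periodicity (see \cite{And} and the survey \cite{Mor}).

Parts of the $g$-periodic $E_2$ page have been known for a long time. Mahowald and Tangora \cite{MT} found an infinite wedge of classes on which $g$ acts injectively. Margolis, Priddy and Tangora \cite{MPT} showed that the wedge recurs every 45 stems, and Isaksen \cite{Isa} studied the operator responsible. Palmieri \cite{Pal99} described $\Ext_A(\F_2,\F_2)$ up to $F$-isomorphism, which leaves its nilpotent elements undetermined. The closest earlier work is that of Behrens, Bhattacharya and Culver \cite{BBC}, who described the $E_1$ page of the $g$-localized algebraic $\mathit{tmf}$ resolution. To our knowledge the target of that spectral sequence, $g^{-1}\Ext_A(\F_2,\F_2)$, has not been computed. Localization at $v_1$ \cite{DM88,Pan} concerns the region above a line of slope $\frac15$, which is the slope along which $g$ acts. At the prime 3, Belmont \cite{Bel} studied the localization at $b_{10}$, and our method comes from her paper.

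\begin{goal}
Compute $g^{-1}\Ext_A(\F_2,M)$ for $A$-comodules $M$, and above all for $M=\F_2$.
\end{goal}

Let $D=\F_2[\xi_2]/\xi_2^4$, so that $\Ext_D(\F_2,\F_2)=\F_2[v_1,h_{21}]$ with $v_1=[\xi_2]$ and $h_{21}=[\xi_2^2]$. Let
$$W=\F_2[x_2,y_2,x_3,y_3,\dots],\qquad |x_n|=(1,2^{n+2}-1),\quad |y_n|=(1,2^{n+2}-4),$$
where bidegrees are written $(s,t)$. Make $W$ a $D$-comodule algebra by
\begin{equation}\label{coaction}
\psi(x_n)=1\otimes x_n+\xi_2\otimes y_n,\qquad \psi(y_n)=1\otimes y_n.
\end{equation}

\begin{theorem}\label{ring}
There is an isomorphism of bigraded algebras
$$g^{-1}\Ext_A(\F_2,\F_2)\cong h_{21}^{-1}\Ext_D(\F_2,W)[w],\qquad |w|=(8,56).$$
It sends $g$, $e_0$ and $d_0$ to $h_{21}^4$, $v_1h_{21}^3$ and $v_1^2h_{21}^2$.
\end{theorem}

The right-hand side can be written out in full. Put $R=\F_2[v_1,h_{21}^{\pm1}]$.

\begin{theorem}\label{basis}
There are classes $m_n$ of bidegree $(3,2^{n+3}+1)$, for $n\ge2$, such that
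$$g^{-1}\Ext_A(\F_2,\F_2)\cong \F_2[w,x_2^4,x_3^4,\dots]\otimes\bigoplus_{I,J}\Big(\prod_{n\in J}m_n\Big)\,T_I$$
as a module over $R[w,x_2^4,x_3^4,\dots]$. Here $I$ and $J$ run over pairs of disjoint finite subsets of $\{2,3,\dots\}$, and
$$T_I\cong\begin{cases}R& I=\emptyset,\\ (R/v_1)^{\oplus 2^i}&|I|=2i+1,\\ (R/v_1^2)^{\oplus 2^i}&|I|=2i+2.\end{cases}$$
The generators of $T_I$ have bidegree $\big(|I|,\ \sum_{n\in I}(2^{n+2}-4)+3\lfloor |I|/2\rfloor\big)$.
\end{theorem}

The generators are listed in Section \ref{sec:W}. For comparison with charts, $h_{21}^4y_2$ and $h_{21}^5y_2$ have the bidegrees of the classes $n$ and $t$ of \cite{Tan}, and $h_{21}^3m_2$ has the bidegree of the operator in \cite{MPT,Isa}. We neither prove nor use these identifications.

The $h_0$-localization of $\Ext_A(\F_2,M)$ depends only on the action of $Q_0$ on $M$. For $g$, the role of $Q_0$ is played by the quotient Hopf algebra
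$$\Gamma=A/(\xi_1,\xi_2^8,\xi_3^8,\dots).$$
Call a $\Gamma$-comodule \emph{standard} if it is a direct sum of shifts of tensor powers $L^{\otimes j}$, $j\geq0$, of $L=\F_2\{1,\xi_2\}$.

\begin{theorem}\label{coeff}
There is an explicit ideal $\mathfrak J\subset h_{21}^{-1}\Ext_\Gamma(\F_2,\F_2)$ such that, for every $A$-comodule $M$, restriction induces an isomorphism
$$g^{-1}\Ext_A(\F_2,M)\cong h_{21}^{-1}\Ext_\Gamma(\F_2,M)/\mathfrak J.$$
If $M$ is standard over $\Gamma$, this is isomorphic to $h_{21}^{-1}\Ext_D(\F_2,W\otimes M)[w]$.
\end{theorem}

For the sphere the localization is not of finite type, so it cannot agree with the $E_2$ page in a half-plane, and we do not determine the kernel of the localization map. We do show that every nilpotent class above a line of slope $\frac16$ comes from the unlocalized $E_2$ page (Corollary \ref{lift}). For the complexes $A_1$ of \cite{DM81} we determine the whole $E_2$ page above such a line (Corollary \ref{A1}).

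\subsection{Main tool}
We use an Adams spectral sequence in the stable category of $A$-comodules \cite[\S1.4]{Pal01}. As in \cite{Bel}, we call it the Margolis--Palmieri Adams spectral sequence (MPASS).

\begin{theorem}\label{tool}
Let $B=A\,\square_\Gamma\,\F_2=\F_2[\xi_1,\xi_2^8,\xi_3^8,\dots]$. For every $A$-comodule $M$, the $g$-localized $B$-based MPASS
$$E_2=\Ext_B\big(\F_2,\,h_{21}^{-1}\Ext_\Gamma(\F_2,M)\big)\implies g^{-1}\Ext_A(\F_2,M)$$
converges and is concentrated in filtration zero. Thus restriction identifies $g^{-1}\Ext_A(\F_2,M)$ with the $B$-primitives in $h_{21}^{-1}\Ext_\Gamma(\F_2,M)$.
\end{theorem}

Belmont bases her spectral sequence on the smallest quotient that carries the inverted class, and computes its $E_2$ page with a K\"unneth formula. Here the smallest quotient is $D$, and the K\"unneth formula fails for it, as it does in her setting at primes above 3. We therefore choose a quotient large enough to leave no room for differentials, and bring in $D$ only afterwards. At that stage we follow her again, splitting a polynomial comodule into tensor products of small ones and discarding what the localization kills. Our classes $m_n$ are the counterparts of her classes $e_n$.

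We borrow three further ideas. The computation of primitives is a change of rings in the style of Miller \cite{Mil}. The convergence proof removes one generator at a time, as in \cite{Pal99}. The decomposition of a tensor cube in Lemma \ref{pieces}(4) is the usual one for the natural representation of $SL_2$ in characteristic 2; a relation of the same shape for Brown--Gitler comodules is used in \cite{BBC}.

\subsection{Outline}
Section \ref{sec:overview} fixes notation and records the facts about $g$ that we need. Section \ref{sec:region} finds a region in which localization loses nothing. Section \ref{sec:W} computes $h_{21}^{-1}\Ext_D(\F_2,W)$, and Section \ref{sec:Gamma} uses this to compute the localized cohomology of $\Gamma$. In Section \ref{sec:E2} we find the $B$-primitives and prove Theorems \ref{ring}--\ref{coeff}. Section \ref{sec:cons} contains the corollaries. Theorem \ref{tool} is proved in Appendix \ref{app}.

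\section{Overview of the MPASS converging to $g^{-1}\Ext_A(k,k)$}\label{sec:overview}

From now on $k=\F_2$, $v=v_1$ and $h=h_{21}$. We write $\Ext_\Lambda(M)$ for $\Ext_\Lambda(k,M)$, the cohomology of the cobar complex of a left comodule $M$, and $E[\,\cdot\,]$ for an exterior algebra. We use the conjugates of Milnor's generators of $A$, so that
$$\Delta\xi_n=\sum_{i+j=n}\xi_i\otimes\xi_j^{2^i}.$$
In $\Gamma$, the elements $\xi_2$, $\xi_3$, $\xi_n^2$ and $\xi_n^4$ are primitive, and the reduced diagonal of $\xi_{n+2}$ is
\begin{equation}\label{diag}
\overline\Delta\xi_{n+2}=\xi_2\otimes\xi_n^4\qquad(n\ge2).
\end{equation}
Besides $v$ and $h$, we name the following classes in $\Ext^1_\Gamma(k)$:
$$a=[\xi_3],\qquad b_n=[\xi_n^2],\qquad y_n=[\xi_n^4]\qquad(n\ge2).$$
Thus $b_2=h$, and \eqref{diag} gives $vy_n=0$.

Since $B$ is a sub-Hopf algebra of $A$, the $B$-based MPASS is the Cartan--Eilenberg spectral sequence of $B\to A\to\Gamma$ \cite[\S1.4]{Pal01}. With $\overline B=B/k$, its $E_1$ page is
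\begin{equation}\label{E1}
E_1^i=\Ext_A(B\otimes\overline B^{\otimes i}\otimes M)\cong\overline B^{\otimes i}\otimes\Ext_\Gamma(M).
\end{equation}
This is the cobar complex of the $B$-comodule $\Ext_\Gamma(M)$, whose coaction is induced by conjugation and respects products.

The following is all that we take from low-dimensional computations.

\begin{fact}[{\cite{Tan}; see also \cite[\S3.2]{Rav}}]\label{fact}
In the May spectral sequence, the classes $g$, $e_0$ and $d_0$ are detected by $h_{21}^4$, $h_{21}^2h_0(1)$ and $h_0(1)^2$, where $h_0(1)=h_{20}h_{21}+h_{11}h_{30}$. In $\Ext_A(k)$ we have $h_0g^2=0$.
\end{fact}

\begin{lemma}\label{restrict}
The classes $g$, $e_0$ and $d_0$ restrict to $h^4$, $vh^3$ and $v^2h^2$ in $\Ext_{A/(\xi_1)}(k)$.
\end{lemma}
\begin{proof}
Use the increasing May filtration of \cite[\S3.2]{Rav}, in which $\xi_n^{2^j}$ has filtration $2n-1$. The three classes have filtration 12, and the stated equalities hold modulo lower filtration. Every monomial of positive degree in $A/(\xi_1)$ has filtration at least 3. So the cobar complex of $A/(\xi_1)$ has nothing of filtration below 12 in homological degree 4.
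\end{proof}

In particular, inverting $g$ on $\Ext_\Gamma(M)$ is the same as inverting $h$. The degree $t-6s$ vanishes on $h$, so it is convenient for counting. We list it for the classes that appear in the answer.
\begin{center}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}\hline
element&$s$&$t$&$t-6s$\\\hline\hline
$h$&1&6&0\\\hline
$v$&1&3&$-3$\\\hline
$w$&8&56&8\\\hline
$y_n$&1&$2^{n+2}-4$&$2^{n+2}-10$\\\hline
$m_n$&3&$2^{n+3}+1$&$2^{n+3}-17$\\\hline
$x_n^4$&4&$2^{n+4}-4$&$2^{n+4}-28$\\\hline
\end{tabular}
\end{center}

\section{Identifying the $g$-periodic region}\label{sec:region}

In this section comodules are bounded below and of finite type.

\begin{proposition}\label{range}
Suppose that the $Q_0$- and $Q_1$-homology of $M$ vanish. Then for some constant $c$, the map $\Ext_A^{s,t}(M)\to g^{-1}\Ext_A^{s,t}(M)$ is an isomorphism when $s>\frac16(t-s)+c$.
\end{proposition}

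We use a case of the vanishing theorem of Anderson and Davis.

\begin{theorem}[\cite{AD}]\label{AD}
If the Margolis homology of $N$ with respect to $Q_0$, $Q_1$ and $P^1_2$ vanishes, then for some $c$ we have $\Ext_A^{s,t}(N)=0$ whenever $t<7s-c$.
\end{theorem}

Let $\Omega^{-1}M$ be the cokernel of the coaction $M\to A\otimes M$. A class $f\in\Ext_A^{s,t}(M,M)$ with $s>0$ is represented by a map $\Sigma^tM\to\Omega^{-s}M$. We may make this map injective by adding a cofree summand to the target. Write $M/f$ for the cokernel. In positive homological degrees, there is a long exact sequence relating $\Ext_A(M/f)$ to the action of $f$ on $\Ext_A(M)$.

\begin{proof}[Proof of Proposition \ref{range}]
The $Q_0$- and $Q_1$-homology of $M/g$ vanish because those of $M$ do. Over $D$ we have $g=h^4$. So, modulo cofree $D$-comodules, $M/g$ is built from four shifted copies of $k\{1,\xi_2^2\}\otimes M$. The $P^1_2$-homology of the latter is that of the mapping cone of the identity of $M$, which is zero. Hence Theorem \ref{AD} applies to $M/g$.

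It follows that multiplication by $g$ is bijective on $\Ext_A^{s,t}(M)$ once $7s-t$ is large enough. It raises $7s-t$ by 4, so it preserves this region.
\end{proof}

\section{Structure of $h^{-1}\Ext_D(k,W)$}\label{sec:W}

We will need to compare $D$ with the larger Hopf algebra $D'=k[\xi_2]/\xi_2^8$, in which $\xi_2$ is again primitive. Formula \eqref{coaction} makes $W$ a $D'$-comodule algebra. Put
$$H=h^{-1}\Ext_D(W),\qquad H'=h^{-1}\Ext_{D'}(W),\qquad z=[\xi_2^4].$$
In this section we compute $H$ and show that $H'\cong H[z]$. The letter $C$ stands for either $D$ or $D'$, and $R_C=h^{-1}\Ext_C(k)$. Thus $R_D=R$ and $R_{D'}=R[z]$. We suppress shifts of degree.

\subsection{Comodule structure of $W$}
Write the coaction on a $D'$-comodule $N$ as $\sum_i\xi_2^i\otimes\partial_i$. The dual of $D'$ is exterior on $\partial_1,\partial_2,\partial_4$. So, as a $k[v,h,z]$-module, $\Ext_{D'}(N)$ is the homology of
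\begin{equation}\label{koszul}
\big(k[v,h,z]\otimes N,\ \ v\partial_1+h\partial_2+z\partial_4\big).
\end{equation}
The same holds over $D$ with $z$ omitted.

Call $N$ \emph{negligible} if $h^{-1}\Ext_C(N\otimes N')=0$ for every $N'$ and both choices of $C$. Negligible comodules are closed under extensions and under tensoring with any comodule. Let $S^d$ be the space of homogeneous polynomials of degree $d$ in one pair of variables $x,y$, with the coaction \eqref{coaction}. Note that $S^1\cong L$.

\begin{lemma}\label{pieces}\
\begin{enumerate}
\item $S^3$ is negligible.
\item For $0\le r\le3$, let $\pi:S^{4j+r}\to S^r$ send $x^{4j}f$ to $f$ and kill the monomials of degree less than $4j$ in $x$. Then $\pi$ is a surjection of comodules with negligible kernel.
\item There is a class $m\in\Ext^1_C(S^2)$, represented in \eqref{koszul} by $vx^2+hxy$, such that multiplication by $m$ is an isomorphism $h^{-1}\Ext_C(N)\to h^{-1}\Ext_C(S^2\otimes N)$ for all $N$.
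\item The element $u=x\otimes y+y\otimes x$ is primitive. The map $(u\otimes1,\,1\otimes u):S^1\oplus S^1\to(S^1)^{\otimes3}$ is injective with negligible cokernel.
\item $h^{-1}\Ext_C(S^1)=(R_C/v)\{y\}$ and $h^{-1}\Ext_C(S^1\otimes S^1)=(R_C/v^2)\{u\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiplication $S^1\otimes k\{x^2,y^2\}\to S^3$ is an isomorphism, and $k\{x^2,y^2\}$ is the extension classified by $h$.

(2) We have $\psi(x^{4j}f)=(x^4+\xi_2^4y^4)^j\psi(f)$. This agrees with $x^{4j}\psi(f)$ modulo terms of degree at most $4j-4+r<4j$ in $x$. So $\pi$ is a comodule map. For $j>0$ its kernel is $y^{r+1}S^{4j-1}\cong S^{4(j-1)+3}$, which is negligible by (1) and induction on $j$.

(3) Let $m$ be the class of the extension $0\to S^2\xrightarrow{y}S^3\to k\to0$, and apply (1). The representative comes from the differential of $x^3$ in \eqref{koszul}, which is $y(vx^2+hxy)$.

(4) Primitivity is immediate. The cokernel is the symmetric power $S^3$, which has dimension 4. So the map is injective by counting dimensions, and (1) applies.

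(5) In \eqref{koszul} for $S^1$ we have $x\mapsto vy$. For $S^1\otimes S^1$ we have
$$x\otimes x\mapsto vu+h\,y\otimes y,\qquad x\otimes y\mapsto v\,y\otimes y,\qquad u\mapsto0,\qquad y\otimes y\mapsto 0.$$
The cycles are spanned by $u$ and $y\otimes y$. After inverting $h$, the relations say that $y\otimes y=h^{-1}vu$ and $v^2u=0$.
\end{proof}

Write $m_n$ for the class $m$ in the variables $x_n,y_n$, and put $m_J=\prod_{n\in J}m_n$ and $u_{ij}=x_iy_j+y_ix_j$. Define sets $\mathcal T_I$ of primitives of $W$ by
$$\mathcal T_\emptyset=\{1\},\qquad\mathcal T_{\{i\}}=\{y_i\},\qquad\mathcal T_{\{i,j\}}=\{u_{ij}\},$$
and, if $i<j<l$ are the three smallest elements of $I$, by
$$\mathcal T_I=u_{ij}\,\mathcal T_{I\setminus\{i,j\}}\ \cup\ u_{jl}\,\mathcal T_{I\setminus\{j,l\}}.$$
Let $T_I$ be the direct sum, indexed by $\mathcal T_I$, of copies of $R$, $R/v$ or $R/v^2$, according as $|I|$ is zero, odd, or positive and even. This is the module in Theorem \ref{basis}.

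The comodule $W$ is the direct sum of the $W_\dd=\bigotimes_nS^{d_n}$, where $\dd=(d_2,d_3,\dots)$ records the degree in each pair $x_n,y_n$. This gives multigradings $H_\dd$ and $H'_\dd$. Write $d_n=4j_n+r_n$ with $0\le r_n\le3$, and set
$$I=\{n:r_n=1\},\qquad J=\{n:r_n=2\}.$$

\begin{proposition}\label{additive}
If some $r_n=3$, then $H_\dd=H'_\dd=0$. Otherwise, $\bigotimes\pi:W_\dd\to\bigotimes S^{r_n}$ induces an isomorphism
$$h^{-1}\Ext_C(W_\dd)\cong m_J\,T_I\otimes_RR_C.$$
Over $D$, the generators are the products $\big(\prod_nx_n^{4j_n}\big)m_J\theta$ with $\theta\in\mathcal T_I$.
\end{proposition}
\begin{proof}
By Lemma \ref{pieces}(2), we may replace $W_\dd$ by $\bigotimes S^{r_n}$. Part (1) then gives the first claim. Part (3) removes the factors $S^2$, leaving $(S^1)^{\otimes I}$. If $|I|\geq3$, part (4) replaces this by two copies of a tensor power with two fewer factors, embedded by multiplication by $u_{ij}$ and $u_{jl}$. Repeat this until part (5) applies.

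Over $D$ the element $x^4$ is primitive, and multiplication by $x^{4j}$ is a section of $\pi$. This gives the last claim.
\end{proof}

\subsection{Multiplicative structure}
Call $\dd$ \emph{even} if every $d_n$ is even. By Proposition \ref{additive}, $H_\dd$ and $H'_\dd$ have no $v$-torsion when $\dd$ is even, and are killed by $v^2$ otherwise.

Let $\lambda:W\to k[x_2,x_3,\dots]$ be the quotient by all the $y_n$. It is a map of comodule algebras, with trivial coaction on the target. For even $\dd$, its restriction to $W_\dd$ factors through $\bigotimes\pi$. By Lemma \ref{pieces}(3), it therefore sends the generator of $h^{-1}\Ext_C(W_\dd)$ to $v^{|J|}\prod x_n^{d_n}$. In particular,
\begin{equation}\label{lambda}
\lambda:\bigoplus_{\dd\text{ even}}h^{-1}\Ext_C(W_\dd)\longrightarrow R_C[x_2,x_3,\dots]\quad\text{is an injective ring map.}
\end{equation}

Let $K_\dd\subset H'_\dd$ be the $R$-submodule corresponding to $m_JT_I$ in Proposition \ref{additive}, and let $K=\bigoplus K_\dd$. Then $H'=K\otimes k[z]$, and restriction $K\to H$ is bijective.

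\begin{proposition}\label{mult}
$K$ is a subring of $H'$. Hence $H'=K[z]\cong H[z]$ as rings.
\end{proposition}
\begin{proof}
Give $\xi_2$, $x_n$ and $y_n$ the weights $1$, $0$ and $-1$. Both the coaction and $\pi$ preserve weight. For a class in $\Ext^i_{D'}(W)$, let $\epsilon$ be its weight minus $2i$. This is a multiplicative grading on $H'$, with the following values.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
element&$h$&$v$&$z$&$y_n$&$u_{ij}$&$m_n$\\\hline
$\epsilon$&0&$-1$&2&$-1$&$-1$&$-1$\\\hline
\end{tabular}
\end{center}
Put $\rho(\dd)=\frac12\sum r_n$, so that $\rho(\dd+\dd')\le\rho(\dd)+\rho(\dd')$. The generators of $K_\dd$ have $\epsilon=-|J|-\lceil|I|/2\rceil$. Hence all of $K_\dd$ lies in degrees $\epsilon\le-\rho(\dd)$.

If $\dd$ is not even, then $K_\dd$ also lies in degrees $\epsilon\ge-\rho(\dd)-1$, and so $zH'_\dd$ lies in degrees $\epsilon\ge-\rho(\dd)+1$. In this case $K_\dd$ is exactly the part of $H'_\dd$ with $\epsilon\le-\rho(\dd)$.

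Now consider $K_\dd\cdot K_{\dd'}$. If $\dd+\dd'$ is not even, the product lies in $K_{\dd+\dd'}$ by subadditivity of $\rho$. If $\dd+\dd'$ is even but $\dd$ is not, the product consists of $v$-torsion, so it is zero. The remaining case is that $\dd$ and $\dd'$ are both even. The even part of $K$ is the preimage of $R[x_2,x_3,\dots]$ under \eqref{lambda}, so it is closed under products.
\end{proof}

\begin{remark}\label{extra}
These arguments apply with any set of pairs of variables. Adjoin $j$ further pairs to $W$ and take the part of degree one in each of them. This computes $h^{-1}\Ext_C(W\otimes L^{\otimes j})$, with $|I|$ replaced by $|I|+j$. It also shows that for standard $M$, the $K[z]$-module $h^{-1}\Ext_{D'}(W\otimes M)$ has the form $K(M)[z]$. Here $K(M)$ is a $K$-submodule that restricts isomorphically to $h^{-1}\Ext_D(W\otimes M)$.
\end{remark}

\section{Localized cohomology of a large quotient of $A$}\label{sec:Gamma}

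The aim of this section is the following calculation.

\begin{proposition}\label{Gamma}
There is an isomorphism of bigraded algebras
$$h^{-1}\Ext_\Gamma(k)\cong H[a,b_3,b_4,\dots]$$
under which $v$, $h$ and $y_n$ correspond to the classes of the same names in $H$. For standard $M$ there is a compatible isomorphism $h^{-1}\Ext_\Gamma(M)\cong h^{-1}\Ext_D(W\otimes M)[a,b_3,b_4,\dots]$.
\end{proposition}

We use two auxiliary Hopf algebras. Let
$$\Gamma^\sharp=D'\otimes E[X_n,Y_n:n\ge2],\qquad\Gamma^\flat=\Gamma^\sharp/(Y_2+\xi_2^4),$$
where $|X_n|=2^{n+2}-1$ and $|Y_n|=2^{n+2}-4$, the $Y_n$ are primitive, and $\overline\Delta X_n=\xi_2\otimes Y_n$. A standard comodule is a comodule over $D'$, which is a sub-Hopf algebra of each of $\Gamma$, $\Gamma^\sharp$ and $\Gamma^\flat$.

\begin{lemma}\label{flat}
For every $D'$-comodule $M$ we have $\Ext_\Gamma(M)\cong\Ext_{\Gamma^\flat}(M)\otimes k[a,b_3,b_4,\dots]$, compatibly with products.
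\end{lemma}
\begin{proof}
Define a linear map $\Gamma^\flat\to\Gamma$ on the monomial basis by
$$\xi_2^i\prod_{n\ge2}X_n^{\delta_n}\prod_{n\ge3}Y_n^{\delta'_n}\longmapsto\xi_2^i\prod_{n\ge2}\xi_{n+2}^{\delta_n}\prod_{n\ge3}\xi_n^{4\delta'_n}\qquad(i<8,\ \ \delta_n,\delta_n'\le1).$$
This is a map of coalgebras. Indeed, the diagonals of the generators match by \eqref{diag}, the relations $\xi_2^8=Y_n^2=0$ hold on both sides, and no $X_n$ is ever squared when the diagonal of a basis monomial is expanded.

Let $\Lambda\subset\Gamma$ be spanned by the products of distinct elements from the list of primitives $\xi_3,\xi_3^2,\xi_4^2,\xi_5^2,\dots$. This is an exterior coalgebra, with cohomology $k[a,b_3,b_4,\dots]$. Multiplication $\Gamma^\flat\otimes\Lambda\to\Gamma$ is a coalgebra map. It is bijective on monomial bases, by binary expansion of exponents. The Yoneda products depend only on the coalgebra structure, so the lemma follows from the K\"unneth theorem.
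\end{proof}

\begin{lemma}\label{sharp}
For every $D'$-comodule $M$ we have $\Ext_{\Gamma^\sharp}(M)\cong\Ext_{D'}(W\otimes M)$, compatibly with products.
\end{lemma}
\begin{proof}
Consider the Cartan--Eilenberg spectral sequence of $D'\to\Gamma^\sharp\to E[X_n,Y_n]$. The cohomology of the quotient is $W$, with $x_n=[X_n]$ and $y_n=[Y_n]$, and conjugation gives the coaction \eqref{coaction}. So $E_2^{i,j}=\Ext^i_{D'}(W_j\otimes M)$, where $W_j$ is the part of polynomial degree $j$.

There is an extra grading in which $X_n$ and $Y_n$ have degree 1, and $D'$ and $M$ have degree 0. The group $E_2^{i,j}$ lies in extra degree $j$. Hence there are no differentials and no extension problems, additive or multiplicative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Gamma}]
The element $Y_2+\xi_2^4$ is primitive and squares to zero. By change of rings,
$$\Ext_{\Gamma^\flat}(M)=\Ext_{\Gamma^\sharp}\big(k\{1,Y_2+\xi_2^4\}\otimes M\big).$$
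So restriction from $\Gamma^\sharp$ to $\Gamma^\flat$ sits in a long exact sequence whose connecting map is multiplication by $z+y_2$.

By Lemma \ref{sharp} and Proposition \ref{mult}, $h^{-1}\Ext_{\Gamma^\sharp}(k)=K[z]$. Since $y_2\in K$, the element $z+y_2$ is a monic polynomial in $z$, hence not a zero divisor. Therefore
$$h^{-1}\Ext_{\Gamma^\flat}(k)=K[z]/(z+y_2)\cong K\cong H.$$
For standard $M$, the same argument applies to $K(M)[z]$ by Remark \ref{extra}. Now use Lemma \ref{flat}.
\end{proof}

\section{Computation of the $E_2$ page}\label{sec:E2}

Put $\mathcal M=h^{-1}\Ext_\Gamma(k)$. We find the $B$-primitives in $\mathcal M$ by choosing polynomial generators on which $B$ coacts as it does on itself.

\subsection{The coaction}
For a commutative $k$-algebra $S$, consider series $f=\sum f_nF^n$ with coefficients in $S$, multiplied by the rule $Fs=s^2F$. For $q$ a power of 2, put $f^{(q)}=\sum f_n^qF^n$. The map $f\mapsto f^{(q)}$ is a ring homomorphism, and $Ff=f^{(2)}F$.

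By the formula for $\Delta$, the group of $S$-points of $\operatorname{Spec}A$ consists of the series with constant term 1. The normal subgroup $\operatorname{Spec}\Gamma$ consists of the series $1+f$ with $f_0=f_1=0$ and $f^{(8)}=0$. Let
$$\xi=\sum_{n\ge0}\xi_nF^n,\qquad b=\sum_{n\ge2}b_nF^n,\qquad y=\sum_{n\ge2}y_nF^n.$$
We apply the coaction $\psi:\mathcal M\to B\otimes\mathcal M\subset A\otimes\mathcal M$ to series coefficient by coefficient, and omit tensor signs.

\begin{lemma}\label{psi}
The classes $v$ and $h$ are primitive, and
$$\psi(a)=a+\xi_1h+\xi_1^4v,\qquad\psi(b)=(b+\xi_1^2\,yF)\,(\xi^{(2)})^{-1},\qquad\psi(y)=y\,(\xi^{(4)})^{-1}.$$
\end{lemma}
\begin{proof}
The group $\Ext^1_\Gamma(k)$ is the space of primitives of $\Gamma$, with the conjugation coaction. The classes $v$, $a$, $b_n$, $y_n$ are the functions $f_2$, $f_3$, $f_n^2$, $f_n^4$ on $\operatorname{Spec}\Gamma$. Conjugation by $\xi$ replaces $f$ with
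$$\xi f\xi^{-1}=\big(f+\xi_1f^{(2)}F+\xi_2f^{(4)}F^2\big)\xi^{-1}.$$
The coefficients of $F^2$ and $F^3$ give $\psi(v)$ and $\psi(a)$. Applying $(-)^{(2)}$ and $(-)^{(4)}$, and using $f^{(8)}=0$, gives $\psi(b)$ and $\psi(y)$. In particular $\psi(b_2)=b_2$.
\end{proof}

\subsection{New polynomial generators}
Define elements of $\mathcal M$ by
\begin{gather*}
\nu=v/h,\qquad\alpha=a/h,\qquad\beta_n=(b_{n+2}+\alpha^2y_{n+1})/h\quad(n\ge1),\\
\tau=\alpha+\nu\alpha^4+\nu^5\beta_1^2,\qquad\omega=\beta_1+\alpha^8+\nu^8\beta_1^4.
\end{gather*}
These have homological degree 0, and $\omega$ has internal degree 8. Define series
$$\beta=1+\sum_{n\ge1}\beta_nF^n,\qquad\gamma=\sum_{n\geq0}\gamma_nF^n=\beta^{-1}\big(1+(\beta_1+\tau^8)F\big).$$

\begin{proposition}\label{coords}\
\begin{enumerate}
\item The element $\omega$ is primitive, and there is a map of $B$-comodule algebras $\sigma:B\to\mathcal M$ with $\sigma(\xi_1)=\tau$ and $\sigma(\xi_n^8)=\gamma_n$.
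\item $\mathcal M$ is the polynomial ring $H[\omega,\tau,\gamma_2,\gamma_3,\dots]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Lemma \ref{psi} gives $\psi(\alpha)=\alpha+\xi_1+\nu\xi_1^4$. Since $\nu y=0$, it also gives
$$\psi(\alpha^2yF)=(\alpha^2+\xi_1^2)\,yF\,(\xi^{(2)})^{-1}.$$
Add this to $\psi(b)$. As $b+\alpha^2yF=h\beta F^2$, we get $\psi(h\beta F^2)=h\beta F^2(\xi^{(2)})^{-1}$, that is,
$$\psi(\beta)=\beta\,(\xi^{(8)})^{-1}.$$
In particular $\psi(\beta_1)=\beta_1+\xi_1^8$. Therefore
\begin{align*}
\psi(\tau)&=\tau+(\xi_1+\nu\xi_1^4)+\nu(\xi_1^4+\nu^4\xi_1^{16})+\nu^5\xi_1^{16}=\tau+\xi_1,\\
\psi(\omega)&=\omega+\xi_1^8+(\xi_1^8+\nu^8\xi_1^{32})+\nu^8\xi_1^{32}=\omega.
\end{align*}
It follows that $\beta_1+\tau^8$ is primitive, so $\psi(\gamma)=\xi^{(8)}\gamma$. This is the formula for the diagonal on the $\xi_n^8$. Finally $\gamma_1=\tau^8$, so $\sigma$ is well defined.

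(2) By Proposition \ref{Gamma}, $\mathcal M=H[a,b_3,b_4,\dots]=H[\alpha,\beta_1,\beta_2,\dots]$. Direct substitution shows that
$$\alpha=\tau+\nu\tau^4+\nu^5\omega^2,\qquad\beta_1=\tau^8+\omega+\nu^8\omega^4.$$
So $(\alpha,\beta_1)\mapsto(\tau,\omega)$ defines a surjective endomorphism of the Noetherian ring $k[\nu,\alpha,\beta_1]$, hence an automorphism. For $n\ge2$, the difference $\gamma_n-\beta_n$ is a polynomial in $\tau,\beta_1,\dots,\beta_{n-1}$. So we may also replace each $\beta_n$ by $\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ring}, \ref{basis} and \ref{coeff}]
Let $\mathfrak J=(\tau,\gamma_2,\gamma_3,\dots)$ be the ideal generated by the image under $\sigma$ of the augmentation ideal of $B$. For any $A$-comodule $M$, the map $\sigma$ makes $h^{-1}\Ext_\Gamma(M)$ a Hopf module over $B$. By the structure theorem for Hopf modules \cite[Theorem 4.1.1]{Swe}, it is the tensor product of $B$ with its space of primitives. Hence the primitives map isomorphically to $h^{-1}\Ext_\Gamma(M)/\mathfrak J$. By Theorem \ref{tool}, these primitives are $g^{-1}\Ext_A(M)$. This proves the first part of Theorem \ref{coeff}, and for $M=k$ the isomorphism is one of rings.

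Put $w=h^8\omega$, which has bidegree $(8,56)$. Proposition \ref{coords}(2) gives $\mathcal M/\mathfrak J=H[w]$. Together with Lemma \ref{restrict}, this proves Theorem \ref{ring}. For standard $M$, Proposition \ref{Gamma} gives the second part of Theorem \ref{coeff} in the same way. Theorem \ref{basis} follows from Theorem \ref{ring} and Proposition \ref{additive}.
\end{proof}

\section{Some consequences for the unlocalized $E_2$ page}\label{sec:cons}

We first describe the nilpotent elements.

\begin{corollary}\label{nil}
The nilradical of $g^{-1}\Ext_A(k)$ is the sum of the terms with $I\ne\emptyset$ in Theorem \ref{basis}. It is not a nilpotent ideal, and $e_0$ does not annihilate it. The quotient by it is the domain
$$R[w][x_n^4,m_n:n\ge2]/(m_n^2+v^2x_n^4).$$
For $x\in\Ext_A(k)$, the following are equivalent:
\begin{enumerate}
\item $gx$ is nilpotent;
\item $g^Nx^2=0$ for some $N$;
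\item $g^Nd_0x=0$ for some $N$.
\end{enumerate}
\end{corollary}
\begin{proof}
The terms with $I\ne\emptyset$ make up the $v$-torsion ideal of $H[w]$, which is killed by $d_0=v^2h^2$. The square of a multihomogeneous element of this ideal is $v$-torsion of even multidegree, so it is zero. As the ring is commutative of characteristic 2, every element of the ideal has square zero.

The quotient is the even part. By \eqref{lambda}, it embeds in $R[w,x_2,x_3,\dots]$ with $m_n\mapsto vx_n^2$. This gives the presentation and the equivalences. Finally, Proposition \ref{additive} shows that all the products $u_{23}u_{45}\cdots u_{2i,2i+1}$ are nonzero, and that $vu_{23}\neq0$.
\end{proof}

\begin{corollary}\label{lift}
There is a constant $c$ such that every nilpotent element of $g^{-1}\Ext_A^{s,t}(k)$ with $s>\frac16(t-s)+c$ is in the image of $\Ext_A^{s,t}(k)$.
\end{corollary}
\begin{proof}
Let $V=k\{1,\xi_1\}$ be the homology of the mod 2 Moore spectrum. Let $\varphi\in\Ext_A^{4,12}(V,V)$ be Adams' periodicity class (see \cite{Ada,BHHM}), which is an isomorphism on $Q_1$-homology. Then $V/\varphi$ satisfies the hypothesis of Proposition \ref{range}. So it suffices to show that every nilpotent element $x$ is in the image of the composite
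$$g^{-1}\Ext_A(V/\varphi)\to g^{-1}\Ext_A(V)\to g^{-1}\Ext_A(k),$$
which consists of the connecting map and the projection to the top cell.

The comodule $V$ is trivial over $\Gamma$. By Theorem \ref{coeff}, the second map therefore has a section that is a module map. So $x$ has a lift $\tilde x$ with $v^2\tilde x=0$. The lowest positive degrees in $\Gamma$ are 3 and 6, so $\varphi$ restricts over $\Gamma$ to a multiple of $v^4$. Hence $\varphi\tilde x=0$, and $\tilde x$ comes from $V/\varphi$.
\end{proof}

Now let $A_1$ be any spectrum whose cohomology is free over $A(1)$ on one generator of degree zero \cite{DM81}. Put $p_{2i+1}=(2q^3)^i$ and $p_{2i+2}=(2q^3)^i(1+q^3)$. For $j\ge1$, define
$$\Phi_j=\frac{1}{(1-q^8)\prod_{n\ge2}(1-q^{2^{n+4}-28})}\ \sum_{I,J}\ p_{|I|+j}\prod_{n\in I}q^{2^{n+2}-10}\prod_{n\in J}q^{2^{n+3}-17},$$
with $I$ and $J$ as in Theorem \ref{basis}.

\begin{corollary}\label{A1}
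There is a constant $c$ such that, for $s>\frac16(t-s)+c$, the dimension of $\Ext_A^{s,t}(H_*A_1)$ is the coefficient of $q^{t-6s}$ in
$$\begin{cases}(1+q+q^2+q^3)\,\Phi_1&\text{if $P^1_2$ acts trivially on $H_*A_1$,}\\(q+q^2)\,\Phi_1+\Phi_2&\text{otherwise.}\end{cases}$$
\end{corollary}
\begin{proof}
By Proposition \ref{range} we may invert $g$. The comodule $H_*A_1$ has a basis in degrees $0,1,2,3,3,4,5,6$, so its $\Gamma$-coaction involves only $1$, $\xi_2$ and $\xi_2^2$. It is free over $E[Q_1]$, and $P^1_2$ can only join degree 6 to degree 0. Over $\Gamma$ it is therefore
$$L\oplus\Sigma L\oplus\Sigma^2L\oplus\Sigma^3L\qquad\text{or}\qquad\Sigma L\oplus\Sigma^2L\oplus L^{\otimes2}$$
in the two respective cases. Both are standard, so Theorem \ref{coeff} applies. By Remark \ref{extra} and the table in Section \ref{sec:overview}, $\Phi_j$ is the Poincar\'e series of $h^{-1}\Ext_D(W\otimes L^{\otimes j})[w]$ over $k[h^{\pm1}]$, graded by $t-6s$.
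\end{proof}

\appendix
\section{Convergence of the localized spectral sequence}\label{app}

A convergent spectral sequence need not remain convergent after a class is inverted. In \cite{Bel} this is handled with a vanishing plane parallel to the inverted class. That approach is not available here, because $v$ acts along a steeper line than $g$. We prove Theorem \ref{tool} by showing that restriction to $\Gamma$ becomes injective for all coefficients.

\begin{lemma}\label{step}
Let $\Lambda$ be a quotient Hopf algebra of $A$, and let $\zeta\in\Lambda$ be a primitive that generates a polynomial subalgebra. Suppose that a power of $g$ kills $[\zeta]\in\Ext^1_\Lambda(k)$. Then for every $\Lambda$-comodule $M$, the restriction
$$g^{-1}\Ext_\Lambda(M)\to g^{-1}\Ext_{\Lambda/(\zeta)}(M)$$
is injective.
\end{lemma}
\begin{proof}
We first show that every $[\zeta^{2^i}]$ is killed by a power of $g$. We use the Steenrod operations $Sq^i:\Ext^{s,t}_\Lambda\to\Ext^{s+i,2t}_\Lambda$ of \cite{May}. These satisfy the Cartan formula, the top operation is squaring, and $Sq^0[\zeta]=[\zeta^2]$. In particular, odd operations vanish on squares. If $g^{2N}[\zeta]=0$, then
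$$0=Sq^{8N}\big(g^{2N}[\zeta]\big)=g^{4N}[\zeta^2]+Sq^{8N-1}(g^{2N})\,[\zeta]^2=g^{4N}[\zeta^2].$$
Iterating proves the claim.

Let $C_i=k\{1,\zeta^{2^i}\}$. For any comodule $N$, the kernel of $\Ext_\Lambda(N)\to\Ext_\Lambda(C_i\otimes N)$ consists of the multiples of $[\zeta^{2^i}]$. So this map is injective after inverting $g$. Multiplication identifies the colimit of the comodules $C_0\otimes\dots\otimes C_i$ with $k[\zeta]$. Hence $g^{-1}\Ext_\Lambda(M)\to g^{-1}\Ext_\Lambda(k[\zeta]\otimes M)$ is injective. By change of rings, this is the restriction map.
\end{proof}

\begin{proposition}\label{inj}
For every $A$-comodule $M$, the map $g^{-1}\Ext_A(M)\to g^{-1}\Ext_\Gamma(M)$ is injective.
\end{proposition}
\begin{proof}
Let $\Lambda_0=A$ and $\Lambda_n=A/(\xi_1,\xi_2^8,\dots,\xi_n^8)$ for $n\ge1$. The cobar complex of $\Gamma$ is the colimit of those of the $\Lambda_n$. So it is enough to apply Lemma \ref{step} to each quotient map $\Lambda_{n-1}\to\Lambda_n$.

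For $n=1$ take $\zeta=\xi_1$, and use $h_0g^2=0$ from Fact \ref{fact}. For $n\ge2$, the element $\zeta=\xi_n^8$ is primitive in $\Lambda_{n-1}$, and there
$$\overline\Delta\,\xi_{n+2}^2=\sum_{i=1}^{n+1}\xi_i^2\otimes\xi_{n+2-i}^{2^{i+1}}=\xi_2^2\otimes\xi_n^8.$$
Indeed, the term with $i=1$ vanishes because $\xi_1=0$, and the terms with $i\ge3$ vanish because $\xi_j^8=0$ for $j<n$. So $h[\zeta]=0$, and $g=h^4$ by Lemma \ref{restrict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
By change of rings, Proposition \ref{inj} says that $g^{-1}\Ext_A(N)\to g^{-1}\Ext_A(B\otimes N)$ is injective for every $N$. Take $N=\overline B^{\otimes i}\otimes M$. The long exact sequences that define the MPASS then break up into short exact sequences
$$0\to g^{-1}\Ext_A(\overline B^{\otimes i}\otimes M)\to g^{-1}E_1^i\to g^{-1}\Ext_A(\overline B^{\otimes i+1}\otimes M)\to0.$$
Splicing these together, we find that
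$$0\to g^{-1}\Ext_A(M)\to g^{-1}E_1^0\xrightarrow{d_1}g^{-1}E_1^1\xrightarrow{d_1}\cdots$$
is exact. By \eqref{E1}, the kernel of the first $d_1$ is the space of $B$-primitives in $h^{-1}\Ext_\Gamma(M)$.
\end{proof}

\end{document}
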